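\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\el}{\mathrm{el}}
\newcommand{\vi}{\mathrm{vi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title[Poynting-Thomson model: short proofs]{Finite-strain Poynting-Thomson
model:\\ short proofs of existence and linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poynting-Thomson model, incremental minimization, time-step
selection, linearization.}

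\begin{document}

\begin{abstract}
We give short proofs of existence and linearization for the finite-strain
Poynting-Thomson model of Chiesa, Kru\v z\'ik, and Stefanelli. The sharp energy
inequality is obtained without variational interpolants: a pigeonhole argument
selects each time step so that the incremental solution itself fulfills it, up
to a vanishing error. The steps are hence not uniform. This cannot be avoided,
for we show that the original existence statement, which prescribes uniform
steps, is false. Linearization rests on one exact identity for the elastic
strain.
\end{abstract}

\maketitle

\section{Introduction}

Many solids react to a load partly at once and partly by creeping. The
Poynting-Thomson model captures both effects by placing a spring in series with
a Kelvin-Voigt element. Chiesa, Kru\v z\'ik, and Stefanelli \cite{CKS} analysed
its finite-strain version, taking the deformation to be the composition of a
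viscous and an elastic map. We revisit their two main theorems and offer
\begin{itemize}
\item a short {\bf existence proof} for approximable solutions, with the sharp
prefactor $p_\psi$ in front of the dissipation (Theorem \ref{thm:ex});
\item a short {\bf linearization proof} (Theorem \ref{thm:lin}).
\end{itemize}
No result of \cite{CKS} is used. Numbering refers to its arXiv version.

A caveat comes first. Theorem 4.1 of \cite{CKS} asks for the prefactor $p_\psi$
along \emph{uniform} partitions, and in this form it is false: under the same
assumptions, uniform partitions may allow no prefactor larger than $1$
(Proposition \ref{prop:no}). We prove both statements that remain, namely
prefactor $p_\psi$ along suitable partitions and prefactor $1$ along uniform
ones. The other, smaller differences from the printed statements are listed
after each theorem.

The main simplification concerns the prefactor. In \cite{CKS} it is sought by
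differentiating the minimal incremental energy with respect to the step,
introducing De Giorgi's variational interpolant, and passing to the limit in a
second dissipation term. We only compare the incremental problems for two
nearby steps (Lemma \ref{lem:step}), so that no further interpolant or limit
appears. In addition, one compactness lemma handles all moving domains, and the
identity \eqref{eq:identity} replaces the expansions of the inverse viscous
strain in the linearization.

Let us relate these arguments to the literature. The functional setting and the
closure argument for admissible states come from Kru\v z\'ik, Melching, and
Stefanelli \cite{KMS}. Varying the step in the incremental problem is De
Giorgi's idea \cite{AGS,MR}, and picking a parameter at which a value function
grows slowly is in the spirit of Struwe's monotonicity trick \cite{Struwe}. In
\cite{JST}, a discrete energy balance is reached by modifying the scheme rather
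than the steps. We treat the power of the loads as in \cite{DFT}, and we keep
from \cite{CKS} the use of the Eulerian velocity. The linearization follows the
pattern of \cite{DNP,MS,CKS}. The counterexample exploits the known effect of
lattices on the speed of minimizing movements \cite{Braides}.

Sections \ref{sec:model} and \ref{sec:pre} fix the setting, and Section
\ref{sec:main} contains assumptions and statements. The incremental problems
are solved in Section \ref{sec:discr}, and the two theorems are proved in
Sections \ref{sec:ex} and \ref{sec:lin}. The counterexample, on which no other
proof depends, is in Section \ref{sec:no}.

\section{The finite-strain Poynting-Thomson model}\label{sec:model}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain with
barycenter $0$. Let $\Gamma_D,\Gamma_N$ be disjoint and open in
$\partial\Omega$, with closures covering $\partial\Omega$ and
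$\mathcal H^{d-1}(\Gamma_D)>0$. A \emph{state} $z=(e,w)$, written
$(y_\el,y_\vi)$ in \cite{CKS}, consists of a viscous deformation
$w:\Omega\to\R^d$ and an elastic deformation $e:w(\Omega)\to\R^d$. Its total
deformation is $y=e\circ w$. Energy and dissipation read
\begin{gather*}
\E(t,z)=\int_{w(\Omega)}W_\el(\nabla e)+\int_\Omega W_\vi(\nabla w)
-\langle\ell(t),y\rangle,\qquad
\Psi(w,\dot w)=\int_\Omega\psi\big(\nabla\dot w(\nabla w)^{-1}\big),
\end{gather*}
where $\langle\ell(t),y\rangle=\int_\Omega f(t)\cdot y+\int_{\Gamma_N}g(t)\cdot y$.
We set $\ell(t)=\ell(T)$ after the final time $T$.

A \emph{partition} is a sequence $0=t_0<t_1<\dots\to\infty$, with steps
$r_i=t_i-t_{i-1}$. It is \emph{uniform} if $r_i\equiv T/N$ for some integer $N$.
Given $z^0$, an \emph{incremental solution} is a sequence $z^i=(e^i,w^i)$ in
the admissible set $\A$ below such that
\begin{equation}\label{eq:inc}
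z^i\ \text{ minimizes }\ z\mapsto
\E(t_i,z)+r_i\Psi\Big(w^{i-1},\frac{w-w^{i-1}}{r_i}\Big)\ \text{ on }\A.
\end{equation}
We call $D_i$ the last term evaluated at $z^i$. On $(t_{i-1},t_i]$ we put
$\overline t=t_i$, $\overline z=z^i$, $\underline z=z^{i-1}$, with
$\overline z(0)=\underline z(0)=z^0$, and $\hat w$ is the piecewise affine
interpolant of the $w^i$. A state $z=(e,w)$ is \emph{semistable at $t$} if
$\E(t,z)\le\E(t,(\tilde e,w))$ whenever $(\tilde e,w)\in\A$. Clearly, $z^i$ is
semistable at $t_i$ for $i\ge1$.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The letter $c$ stands for positive constants depending on the data only.
Matrices carry the Frobenius norm, and $|A|_\C^2=\frac12\C A:A$ for a symmetric
$4$-tensor $\C$. We fix $p_\el>d$, $p_\vi>d(d-1)$, $p_\psi\ge2$, and define
$q,p_*>1$ by
\[
1/q=1/p_\el+1/p_\vi,\qquad 1/p_*=1/p_\psi+1/p_\vi .
\]

\subsection{Deformations and admissible states}\label{sec:adm}
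Fix $\eta_1,\eta_2>0$. A bounded open set $\omega$ belongs to the Jones class
$\mathcal J$ if any $a,b\in\omega$ with $0<|a-b|<\eta_2$ are joined by a
Lipschitz curve $\gamma$ in $\omega$ with
\begin{equation}\label{eq:jones}
\operatorname{length}(\gamma)\le\frac{|a-b|}{\eta_1},\qquad
\dist(\gamma(s),\partial\omega)\ge
\eta_1\frac{|a-\gamma(s)||\gamma(s)-b|}{|a-b|}\quad\text{for all }s.
\end{equation}
The set $\A$ consists of all $(e,w)$ such that
\begin{equation}\label{eq:w}
w\in W^{1,p_\vi}(\Omega;\R^d),\quad \det\nabla w=1\text{ a.e.},\quad
|w(\Omega)|=|\Omega|,\quad \textstyle\int_\Omega w=0,
\end{equation}
$w(\Omega)\in\mathcal J$, $e\in W^{1,p_\el}(w(\Omega);\R^d)$, and $y=\id$ on
$\Gamma_D$. We write $z_n\to z$ if $w_n\wto w$ in $W^{1,p_\vi}(\Omega)$ and
$e_n\wto e$ in $W^{1,p_\el}_{\rm loc}(w(\Omega))$.

We rely on the following classical facts.
\begin{itemize}
\item[(F1)] A map as in \eqref{eq:w} is continuous on $\overline\Omega$, sends
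null sets to null sets, is a.e.\ injective \cite{CN}, and is open
\cite[Thm.~3.4]{HK}. Hence, it is a measure-preserving homeomorphism of
$\Omega$ onto $w(\Omega)$, and $\partial w(\Omega)=w(\partial\Omega)$.
\item[(F2)] A connected $\omega\in\mathcal J$ admits an extension operator
$W^{1,p}(\omega)\to W^{1,p}(\R^d)$ whose norm is bounded in terms of
$\eta_1,\eta_2,p,d$, and a lower bound on the diameter \cite[Thm.~1]{Jones}.
The bound is thus uniform over $\A$. In particular, $e$ and $y$ are continuous
up to the boundary.
\item[(F3)] If $p>d$, weak convergence in $W^{1,p}$ on a bounded domain implies
weak $L^1$ convergence of all minors of the gradient \cite[Thm.~8.20]{Dac}.
\item[(F4)] For each $y\in H^1(\Omega;\R^d)$ there is $Q\in SO(d)$ with
$\|\nabla y-Q\|_{L^2}\le c\|\dist(\nabla y,SO(d))\|_{L^2}$
\cite[Thm.~3.1]{FJM}.
\end{itemize}
Let $w$ be as in \eqref{eq:w}. Mollification and (F1) give the chain rule
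\begin{equation}\label{eq:chain}
\nabla(V\circ w)=(\nabla V\circ w)\nabla w\qquad
\text{for }V\in W^{1,p}_{\rm loc}(w(\Omega)),\ \ 1/p+1/p_\vi\le1.
\end{equation}
If $a\in W^{1,p_\vi}(\Omega;\R^d)$, $\varphi\in C^1(\R^d)$, and $\varphi(w)$
vanishes near $\partial\Omega$, we test the divergence-free field
$\operatorname{cof}\nabla w=(\nabla w)^{-\top}$ with $a\,\varphi(w)$ and get
\begin{equation}\label{eq:piola}
\int_\Omega\varphi(w)\,\nabla a\,(\nabla w)^{-1}
=-\int_\Omega a\otimes\nabla\varphi(w).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Assumptions for the existence theory}
We suppose the following.
\begin{itemize}
\item[(E1)] $|A|^{p_\el}/c-c\le W_\el(A)\le c(1+|A|^{p_\el})$ and
$W_\vi(A)\ge|A|^{p_\vi}/c-c$, with $W_\vi=\infty$ outside $SL(d)$.
\item[(E2)] $W_\el$ and $W_\vi$ are polyconvex, that is, convex lower
semicontinuous functions of the minors, with values in $\R\cup\{\infty\}$.
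\item[(E3)] $\ell=(f,g)\in W^{1,\infty}(0,T;Y)$, where
$Y=L^{(q^*)'}(\Omega)\times L^{(q^\#)'}(\Gamma_N)$ and $q^*,q^\#$ are the
Sobolev and trace exponents of $W^{1,q}$.
\item[(E4)] $\psi:\R^{d\times d}\to[0,\infty)$ is convex and positively
$p_\psi$-homogeneous, and $\psi(A)\ge|A|^{p_\psi}/c$.
\end{itemize}
These are (E1)--(E6) of \cite{CKS}, where lower semicontinuity in (E2) is
implicit. Our lower bound on $W_\el$ is weaker by a constant, which is needed
to allow $W_\el(I)=0$. Note that $Y$ acts continuously on both
$W^{1,q}(\Omega)$ and $C(\overline\Omega)$. We fix $z^0\in\A$ with
$\E(0,z^0)<\infty$.

\subsection{Existence results}

\begin{proposition}[Incremental solutions]\label{prop:inc}
Under {\rm(E1)--(E4)}, every partition admits an incremental solution.
\end{proposition}

\begin{definition}[Approximable solution]\label{def:sol}
A trajectory $z=(e,w):[0,T]\to\A$ with $z(0)=z^0$ and
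$w\in W^{1,p_\psi}(0,T;W^{1,p_*}(\Omega))$ is an \emph{approximable solution
with prefactor $\kappa$} if there are partitions with vanishing maximal step,
incremental solutions on them, and a nondecreasing $\delta:[0,T]\to[0,\infty)$
such that, for all $0\le s\le t\le T$, the following hold.

\smallskip\noindent
{\rm Approximation:} $\overline w_n(t)\wto w(t)$ in $W^{1,p_\vi}(\Omega)$,
$\overline z_n(t)\to z(t)$ along a $t$-dependent subsequence, and
\begin{equation}\label{eq:delta}
\int_0^t\Psi(\underline w_n,\dot{\hat w}_n)\to\delta(t),\qquad
\int_s^t\Psi(w,\dot w)\le\delta(t)-\delta(s).
\end{equation}
{\rm Energy inequality:}
\begin{equation}\label{eq:en}
\E(t,z(t))+\kappa\,\delta(t)\le\E(0,z^0)-\int_0^t\langle\dot\ell,y\rangle.
\end{equation}
{\rm Semistability:} $z(t)$ is semistable at $t$ if $t>0$.
\end{definition}

\begin{theorem}[Existence]\label{thm:ex}
Under {\rm(E1)--(E4)}, there exists an approximable solution with prefactor
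$p_\psi$. Moreover, every sequence of incremental solutions on uniform
partitions with vanishing step has a subsequence that generates an approximable
solution with prefactor $1$.
\end{theorem}

\begin{proposition}[Uniform steps do not suffice]\label{prop:no}
For every $\kappa>1$ there are data fulfilling {\rm(E1)--(E4)}, with $d=3$,
$p_\psi=2$, $\ell=0$, and $z^0$ semistable, such that every limit of incremental
solutions on uniform partitions violates \eqref{eq:en} at $t=T$. This remains
true with $\int_0^T\Psi(w,\dot w)$ in place of $\delta(T)$.
\end{proposition}

Besides the partitions, Definition \ref{def:sol} differs from
\cite[Def.~4.1]{CKS} in three points, each time in agreement with its
forerunner in \cite{KMS}.
\begin{itemize}
\item The second relation in \eqref{eq:delta} involves the limit $w$, whereas
\cite{CKS} prints the interpolants there.
\item Semistability at $t=0$ is a property of $z^0$, so it holds only if
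assumed.
\item The subsequence for the elastic part may depend on $t$, as it does in the
proof in \cite[Sec.~6.3]{CKS}. We obtain convergence of the whole sequence
$\overline z_n(t)$ when there is only one semistable state with viscous part
$w(t)$, and do not claim it otherwise.
\end{itemize}

\subsection{Assumptions for the linearization theory}
Assume in addition that, for nonnegative symmetric tensors
$\C_\el,\C_\vi,\mathbb D$ and a compact set $K\subset SL(d)$,
\begin{itemize}
\item[(L1)] $W_\el\ge\dist^2(\cdot,SO(d))/c$ and
$W_\el(I+A)=|A|^2_{\C_\el}+o(|A|^2)$ as $A\to0$;
\item[(L2)] $W_\vi=\infty$ outside $K$, while for $I+A\in K$ one has
$W_\vi(I+A)\ge|A|^2/c$ and $W_\vi(I+A)=|A|^2_{\C_\vi}+o(|A|^2)$ as $A\to0$;
\item[(L3)] $\psi(A)=|A|^2_{\mathbb D}\ge|A|^2/c$;
\item[(L4)] the load is $\eps\ell^0$ with $\ell^0\in W^{1,1}(0,T;H^1(\Omega)^*)$.
\end{itemize}
All of these follow from (L1)--(L10) of \cite{CKS}. In particular, a
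$2$-homogeneous $\psi$ coincides with its second-order expansion at $0$.

As in \cite{DNP}, $H^1_{\Gamma_D}$ denotes the $H^1$ closure of the Lipschitz
maps vanishing on $\Gamma_D$. It is the space of maps with zero trace on
$\Gamma_D$ if $\Gamma_D$ has Lipschitz boundary in $\partial\Omega$
\cite[Appendix]{ADD}. For rougher $\Gamma_D$, this is how we read the space of
\cite{CKS}, since continuous deformations do not distinguish $\Gamma_D$ from
its closure. The subspace of $H^1$ with zero mean is $H^1_\sharp$.

\subsection{Linearization result}
Write $y=\id+\eps u$, $w=\id+\eps v$, and $F=I+\eps\nabla v$. The elastic strain
is \emph{exactly}
\begin{equation}\label{eq:identity}
(I+\eps\nabla u)F^{-1}=I+\eps\,\nabla(u-v)F^{-1}.
\end{equation}
Accordingly, we set
\begin{align*}
\W^\eps(u,v)&=\frac1{\eps^2}\int_\Omega
\Big(W_\el\big(I+\eps\nabla(u-v)F^{-1}\big)+W_\vi(F)\Big),&
\Psi^\eps(v,\dot v)&=\int_\Omega|\nabla\dot vF^{-1}|^2_{\mathbb D},\\
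\W^0(u,v)&=\int_\Omega\Big(|\nabla(u-v)|^2_{\C_\el}+|\nabla v|^2_{\C_\vi}\Big),&
\Psi^0(v,\dot v)&=\int_\Omega|\nabla\dot v|^2_{\mathbb D},
\end{align*}
and $\E^\eps(t,u,v)=\W^\eps(u,v)-\langle\ell^0(t),u\rangle$ for $\eps\ge0$. An
approximable solution with prefactor $p_\psi=2$ and load $\eps\ell^0$ satisfies
\begin{gather}
\E^\eps(t,u_\eps(t),v_\eps(t))+2\int_0^t\Psi^\eps(v_\eps,\dot v_\eps)
\le\E^\eps(0,u_\eps(0),v_\eps(0))-\int_0^t\langle\dot\ell^0,u_\eps\rangle,
\label{eq:eneps}\\
\E^\eps(t,u_\eps(t),v_\eps(t))\le\E^\eps(t,u_\eps(t)+\varphi,v_\eps(t))
\qquad(t>0)\label{eq:steps}
\end{gather}
for all Lipschitz $\varphi$ vanishing on $\Gamma_D$. Indeed, $F^{-1}$ is bounded
by (L2), so that $\varphi\circ w^{-1}$ has bounded gradient by \eqref{eq:piola},
and $(e+\eps\varphi\circ w^{-1},w)\in\A$.

\begin{theorem}[Linearization]\label{thm:lin}
Assume {\rm(E1)--(E2)} and {\rm(L1)--(L4)}. Let $(u_\eps,v_\eps)$ correspond to
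trajectories in $\A$ with $v_\eps\in W^{1,1}(0,T;W^{1,1}(\Omega))$ that satisfy
\eqref{eq:eneps}--\eqref{eq:steps}. Suppose that
$(u_\eps(0),v_\eps(0))\wto(u^0,v^0)$ in $H^1$ and
$\W^\eps(u_\eps(0),v_\eps(0))\to\W^0(u^0,v^0)$. Then, there are
$(u,v):[0,T]\to H^1_{\Gamma_D}\times H^1_\sharp$ and one subsequence along which
\[
u_\eps(t)\wto u(t),\ \ v_\eps(t)\wto v(t)\ \text{ in }H^1\text{ for all }t,
\qquad \nabla\dot v_\eps\wto\nabla\dot v\ \text{ in }L^2((0,T)\times\Omega).
\]
The limit satisfies $\operatorname{div}v=0$ and the energy inequality
\eqref{eq:eneps} with $\eps=0$. For $t>0$, $u(t)$ minimizes
$\E^0(t,\cdot,v(t))$ on $H^1_{\Gamma_D}$, and so does $u(0)$ if
\eqref{eq:steps} holds at $t=0$.
\end{theorem}

This covers \cite[Thm.~4.2]{CKS}, whatever the partitions. There, the
convergence of $\nabla\dot v_\eps$ is printed for every $t$. As these
derivatives exist only a.e., we read it in space-time, where it is estimated in
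\cite[Sec.~7.3]{CKS}. We do not claim a pointwise version.

\section{Time-discretization scheme: Proof of Proposition \ref{prop:inc}}
\label{sec:discr}

\subsection{Coercivity}
By \eqref{eq:chain} and the H\"older and Poincar\'e inequalities, we have
$\|y\|_{W^{1,q}}\le c(1+\|\nabla e\|_{L^{p_\el}}\|\nabla w\|_{L^{p_\vi}})$.
Since $q>1$, Young's inequality absorbs the load. Hence, for some $c_0$,
\begin{equation}\label{eq:coer}
\|y\|_{W^{1,q}}+\|\nabla e\|^{p_\el}_{L^{p_\el}}+\|w\|^{p_\vi}_{W^{1,p_\vi}}
\le c\,(\E(t,z)+c_0)\qquad\text{for all }t\ge0,\ z\in\A.
\end{equation}

\subsection{Closure and lower semicontinuity}

\begin{lemma}\label{lem:comp}
Let $t_n\to t$ and $z_n\in\A$ with $\sup_n\E(t_n,z_n)<\infty$. Along a
subsequence, $z_n\to z\in\A$, suitable extensions of $e_n$ converge weakly in
$W^{1,p_\el}(\R^d)$ to an extension of $e$, and $y_n\to y$ uniformly. The sets
$\omega_n=w_n(\Omega)$ and $\omega=w(\Omega)$ satisfy
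$|\omega_n\triangle\omega|\to0$. Moreover,
$\E(t,z)\le\liminf_n\E(t_n,z_n)$ and
\begin{equation}\label{eq:lsc}
\int_{\omega\cap U}W_\el(\nabla e)\le
\liminf_n\int_{\omega_n\cap U}W_\el(\nabla e_n)\qquad
\text{for all measurable }U.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:coer} we may assume $w_n\wto w$ in $W^{1,p_\vi}$, hence uniformly,
and $\det\nabla w=1$ by (F3). Each neighborhood of $w(\overline\Omega)$
eventually contains $\omega_n$. With the area formula, this gives
$|\Omega|\le|w(\overline\Omega)|=|\omega|\le|\Omega|$, so $w$ fulfills
\eqref{eq:w}.

By (F1), $\partial\omega_n=w_n(\partial\Omega)$ converges to
$\partial\omega=w(\partial\Omega)$ in the Hausdorff distance. A closed ball in
$\omega$ therefore eventually meets $\omega_n$ but not $\partial\omega_n$. Thus,
every compact subset of $\omega$ eventually lies in $\omega_n$, and
$|\omega_n\triangle\omega|\to0$ as the volumes agree. Given $a=w(X)$ and
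$b=w(X')$ with $0<|a-b|<\eta_2$, join $w_n(X)$ to $w_n(X')$ by constant-speed
curves as in \eqref{eq:jones}. A subsequence converges uniformly, and the limit
curve inherits both bounds. By the second one it avoids $\partial\omega$, so it
stays in $\omega$. Hence, $\omega\in\mathcal J$.

Next, $\|e_n\|_{L^1(\omega_n)}=\|y_n\|_{L^1(\Omega)}$ is bounded. With norms on
$\omega_n$, (F2) and Morrey's inequality yield
\[
\|e_n\|_{L^\infty}\le c\|e_n\|_{L^\infty}^{1-1/p_\el}\|e_n\|_{L^1}^{1/p_\el}
+c\|\nabla e_n\|_{L^{p_\el}},
\]
so $\|e_n\|_{L^\infty}$ is bounded, too. The extensions from (F2) thus have a
subsequence converging weakly in $W^{1,p_\el}(\R^d)$, and locally uniformly, to
some $e$. Then $y_n\to e\circ w$ uniformly on $\overline\Omega$, and both the
Dirichlet condition and the load pass to the limit.

By (E2) and (F3), the viscous energy is lower semicontinuous, and so is the
elastic energy on $\omega'\cap U$ for compact $\omega'\subset\omega$. The rest
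of $\omega_n\cap U$ contributes at least $-c(|\Omega|-|\omega'|)$. Letting
$\omega'\uparrow\omega$ gives \eqref{eq:lsc}.
\end{proof}

The competitor $z^{i-1}$ gives a finite value in \eqref{eq:inc}. The dissipation
term is nonnegative. It is also weakly lower semicontinuous, for $\psi$ is
convex and $(\nabla w^{i-1})^{-1}\in L^{p_\vi/(d-1)}\subset L^{p_\vi'}$.
Proposition \ref{prop:inc} follows from Lemma \ref{lem:comp} by the Direct
Method.

\section{Existence of approximable solutions: Proof of Theorem \ref{thm:ex}}
\label{sec:ex}

\subsection{Energy estimate}
Testing \eqref{eq:inc} with $z^{i-1}$ gives
\begin{equation}\label{eq:basic}
\E(t_i,z^i)+D_i\le\E(t_{i-1},z^{i-1})
-\int_{t_{i-1}}^{t_i}\langle\dot\ell,y^{i-1}\rangle .
\end{equation}
By \eqref{eq:coer}, each step multiplies $\E+c_0$ by at most
$1+c\int_{t_{i-1}}^{t_i}\|\dot\ell\|_Y$. Therefore,
\begin{equation}\label{eq:bound}
\E(t_i,z^i)+\|y^i\|_{W^{1,q}}+\sum_{j\le i}D_j\le c,
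\end{equation}
with $c$ independent of $i$ and of the steps chosen so far. In particular, we can
fix $\Lambda\ge1$ such that all maps $\E(\cdot,z^i)$ are $(\Lambda-1)$-Lipschitz.

\subsection{Choice of the time steps}
The next lemma is the core of the proof.

\begin{lemma}\label{lem:step}
There are partitions with vanishing maximal step, and incremental solutions on
them, such that, with $\kappa=p_\psi$ and for all $t\in[0,T]$,
\begin{equation}\label{eq:disc}
\E(\overline t_n(t),\overline z_n(t))
+\kappa\int_0^t\Psi(\underline w_n,\dot{\hat w}_n)
\le\E(0,z^0)-\int_0^t\langle\dot\ell,\overline y_n\rangle+o(1)
\quad\text{as }n\to\infty.
\end{equation}
With $\kappa=1$, this holds for all incremental solutions on uniform partitions
with vanishing step.
\end{lemma}

\begin{proof}
Fix $\sigma,\tau\in(0,1)$ and put $\theta=1+\sigma$. Suppose that $t_{i-1}$ and
$z^{i-1}$ are already constructed. Let $m(r)$ be the minimum in \eqref{eq:inc}
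for the step $r_i=r$, and set
\[
G(r)=\E(t_{i-1},z^{i-1})-m(r)+\Lambda r .
\]
Testing with $z^{i-1}$ and using \eqref{eq:coer} and \eqref{eq:bound}, we find
$r\le G(r)\le c$ for $r\le1$. Let $r_i$ be the largest of the numbers
$r=\tau\theta^{-k}$, $k\ge1$, for which
\begin{equation}\label{eq:good}
G(\theta r)\le\theta^{1+\sigma}G(r).
\end{equation}
If \eqref{eq:good} fails for $k=1,\dots,k_0$, then
\[
c\ge G(\tau)\ge\theta^{(1+\sigma)k_0}G(\tau\theta^{-k_0})
\ge\theta^{\sigma k_0}\tau .
\]
Hence, $r_i$ exists and is bounded below independently of $i$, so that
$t_i\to\infty$.

Let $z^i$ be any minimizer for the step $r_i$, and use it as a competitor for
the step $\theta r_i$. By homogeneity of $\psi$,
\[
m(\theta r_i)\le m(r_i)-\sigma r_i\langle\lambda_i,y^i\rangle
-(1-\theta^{1-p_\psi})D_i,\qquad
\lambda_i:=\frac{\ell(t_i+\sigma r_i)-\ell(t_i)}{\sigma r_i}.
\]
Inserting this in \eqref{eq:good} and dividing by $\sigma$, we get
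\begin{equation}\label{eq:onestep}
\alpha_\sigma D_i+r_i\langle\lambda_i,y^i\rangle+\Lambda r_i
\le\beta_\sigma G(r_i),
\end{equation}
where, as $\sigma\to0$,
\[
\alpha_\sigma:=\frac{1-\theta^{1-p_\psi}}\sigma\to p_\psi-1,\qquad
\beta_\sigma:=\frac{\theta^{1+\sigma}-1}\sigma\downarrow1 .
\]
Now, $G(r_i)=\E(t_{i-1},z^{i-1})-\E(t_i,z^i)-D_i+\Lambda r_i$ telescopes, and its
partial sums lie in $[0,c]$ up to time $T+1$. Let $\lambda=\lambda_i$ on
$(t_{i-1},t_i]$. Summing \eqref{eq:onestep}, we obtain for $t_j\le T+1$
\begin{equation}\label{eq:summed}
\E(t_j,z^j)+(1+\alpha_\sigma)\sum_{i\le j}D_i\le\E(0,z^0)
-\int_0^{t_j}\langle\lambda,\overline y\rangle+c(\beta_\sigma-1).
\end{equation}

Keep $\sigma$ fixed and let $\tau\to0$. If $\ell$ is differentiable at
$s\in(t_{i-1},t_i]$, then $\lambda(s)\to\dot\ell(s)$, because $t_i$ and
$t_i+\sigma r_i$ are within $2r_i$ of $s$. By dominated convergence,
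$\lambda\to\dot\ell$ in $L^1(0,T;Y)$. For $\sigma=1/n$ we may thus choose
$\tau\le1/n$ with $\|\lambda-\dot\ell\|_{L^1(0,T;Y)}\le1/n$. Then
\eqref{eq:summed} with $t_j=\overline t_n(t)$ and \eqref{eq:bound} give
\eqref{eq:disc}.

For a uniform step $\tau$, sum \eqref{eq:basic} instead. Up to $O(\tau)$, the
power term equals $\int_0^t\langle\dot\ell(\cdot+\tau),\overline y\rangle$, and
$\dot\ell(\cdot+\tau)\to\dot\ell$ in $L^1(0,T;Y)$.
\end{proof}

\subsection{Limit of the dissipation}\label{sec:diss}
Here, the partitions are arbitrary, with vanishing maximal step. By
\eqref{eq:bound} and (E4), the fields
$L_n=\nabla\dot{\hat w}_n(\nabla\underline w_n)^{-1}$ are bounded in
$L^{p_\psi}((0,T+1)\times\Omega)$. Since
$\nabla\dot{\hat w}_n=L_n\nabla\underline w_n$, the maps $\hat w_n$ are bounded
in $W^{1,p_\psi}(0,T+1;W^{1,p_*})$ and in $L^\infty(0,T+1;W^{1,p_\vi})$. As
$W^{1,p_\vi}$ embeds compactly in $C(\overline\Omega)$, they are equicontinuous.
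By the Arzel\`a-Ascoli and Helly theorems, along a subsequence,
\begin{gather*}
\hat w_n,\ \overline w_n,\ \underline w_n\to w\ \text{ uniformly on }
[0,T]\times\overline\Omega,\qquad
\dot{\hat w}_n\wto\dot w\ \text{ in }L^{p_\psi}(0,T;W^{1,p_*}),\\
L_n\wto L\ \text{ in }L^{p_\psi},\qquad
\int_0^t\!\!\int_\Omega\psi(L_n)\to\delta(t)\ \text{ for all }t\in[0,T].
\end{gather*}
For every $t$, it follows that $\overline w_n(t)\wto w(t)$ in $W^{1,p_\vi}$, and
$w(t)$ satisfies \eqref{eq:w} by Lemma \ref{lem:comp}.

To identify $L$, consider $\mathcal O=\{(t,w(t,X)):0<t<T,\ X\in\Omega\}$, which
is open by invariance of domain, and let $\varphi\in C_c^\infty(\mathcal O)$.
For large $n$, the function $\varphi(t,\underline w_n(t,\cdot))$ vanishes near
$\partial\Omega$ for all $t$. We apply \eqref{eq:piola} with
$a=\dot{\hat w}_n(t)$, integrate in time, and pass to the limit:
\[
\int_0^T\!\!\int_\Omega\varphi(t,w)\,L
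=-\int_0^T\!\!\int_\Omega\dot w\otimes\nabla\varphi(t,w).
\]
By changing variables, this says that for a.e.\ $t$ the Eulerian velocity
$V=\dot w\circ w^{-1}$ has the weak gradient $L\circ w^{-1}\in L^{p_\psi}$.
Then, \eqref{eq:chain} gives $\nabla\dot w=L\nabla w$, and \eqref{eq:delta}
follows from the convexity of $\psi$.

\subsection{Proof of the energy inequality}
Take either sequence from Lemma \ref{lem:step} and extract as above. The function
$\pi(t)=\liminf_n\langle\dot\ell(t),\overline y_n(t)\rangle$ is measurable and
bounded, where we set $\dot\ell(t)=0$ if the derivative does not exist. For each
$t>0$, choose a subsequence that realizes $\pi(t)$, and then a further one with
$\overline z_n(t)\to z(t)$ as in Lemma \ref{lem:comp}. Put $z(0)=z^0$. Then
$\pi=\langle\dot\ell,y\rangle$, and Fatou's Lemma gives
$\liminf_n\int_0^t\langle\dot\ell,\overline y_n\rangle
\ge\int_0^t\langle\dot\ell,y\rangle$.
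Passing to the limit in \eqref{eq:disc} along the subsequence chosen for $t$, we
get \eqref{eq:en}.

\subsection{Proof of the semistability condition}
Since $\overline z_n(t)$ is semistable at $\overline t_n(t)$ for $t>0$, the next
lemma completes the proof. A mere extension of the competitor would violate the
Dirichlet condition on the moving boundary, so we glue it to $e_n$.

\begin{lemma}
In Lemma {\rm\ref{lem:comp}}, if each $z_n$ is semistable at $t_n$, then $z$ is
semistable at $t$.
\end{lemma}

\begin{proof}
Let $(\tilde e,w)\in\A$, extend $\tilde e$ by (F2), and work in a closed ball
containing all $\omega_n$. Up to a subsequence, the measures $\mu_n$ with density
$1+|\nabla e_n|^{p_\el}+|\nabla e|^{p_\el}+|\nabla\tilde e|^{p_\el}$ converge
weakly$^*$ to a finite measure $\mu$. The map $h=\tilde e-e$ is continuous and
vanishes on $w(\overline\Gamma_D)$. For $\rho>0$, put
\[
\zeta=\min\{1,(|h|/\rho-1)^+\},\qquad \tilde e_n=e_n+\zeta(\tilde e-e_n).
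\]
Then $\tilde e_n=e_n$ on $\{|h|\le\rho\}$. For large $n$, this set contains
$w_n(\Gamma_D)$, so that $(\tilde e_n,w_n)\in\A$. On $U=\{|h|>2\rho\}$ we have
$\tilde e_n=\tilde e$. On the closed set $S=\{\rho\le|h|\le2\rho\}$ we have
$|\tilde e-e_n|\le3\rho$ for large $n$, whence
$|\nabla\tilde e_n|\le|\nabla e_n|+|\nabla\tilde e|+3|\nabla h|$. The
semistability of $z_n$ and (E1) thus give
\[
\int_{\omega_n\cap U}W_\el(\nabla e_n)\le
\int_{\omega_n\cap U}W_\el(\nabla\tilde e)+c\mu_n(S)
-\langle\ell(t_n),(\tilde e_n-e_n)\circ w_n\rangle .
\]
By Lemma \ref{lem:comp} and $\limsup_n\mu_n(S)\le\mu(S)$, we deduce that
\[
\int_{\omega\cap U}W_\el(\nabla e)\le\int_{\omega\cap U}W_\el(\nabla\tilde e)
+c\mu(\{0<|h|\le2\rho\})-\langle\ell(t),(\zeta h)\circ w\rangle .
\]
As $\rho\to0$, the measure term vanishes, $\zeta h\to h$ uniformly, and $U$
increases to $\{h\ne0\}$. Since $\nabla e=\nabla\tilde e$ a.e.\ on $\{h=0\}$, we
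conclude that $\E(t,z)\le\E(t,(\tilde e,w))$.
\end{proof}

\section{Linearization: Proof of Theorem \ref{thm:lin}}\label{sec:lin}

\subsection{Coercivity}
For an admissible pair with finite energy, $F$ and $F^{-1}$ are bounded by (L2).
We claim that
\begin{equation}\label{eq:coer2}
\|u\|_{H^1}^2+\|v\|_{H^1}^2\le c\,\W^\eps(u,v).
\end{equation}
For $v$, this follows from (L2) and $\int_\Omega v=0$. For $u$, note that
\[
\dist(\nabla y,SO(d))\le c\dist(\nabla yF^{-1},SO(d))+\eps|\nabla v|.
\]
By (L1) and (F4), some $Q\in SO(d)$ fulfills
$\|\nabla y-Q\|^2_{L^2}\le c\eps^2\W^\eps$. As $y=\id$ on $\Gamma_D$, the
Poincar\'e and trace inequalities give
\[
\operatorname{tr}\big((I-Q)\Sigma(I-Q)^\top\big)
=\min_{b\in\R^d}\int_{\Gamma_D}|(I-Q)X-b|^2\le c\eps^2\W^\eps,
\]
where $\Sigma$ is the matrix of centered second moments of $\Gamma_D$. It has
rank at least $d-1$. The largest singular value of $I-Q$ has multiplicity at
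least two, so it is attained in the range of $\Sigma$. Hence,
$|I-Q|^2\le c\eps^2\W^\eps$ (compare \cite{DNP}), and \eqref{eq:coer2} follows.
Moreover, $u\in H^1_{\Gamma_D}$ by truncation and mollification, since $u$ is
continuous and vanishes on $\overline\Gamma_D$.

By \eqref{eq:eneps} and \eqref{eq:coer2}, the number
$N_\eps=\sup_t\|u_\eps(t)\|_{H^1}$ is finite and satisfies
$N_\eps^2\le c(1+N_\eps)$. Consequently,
\begin{equation}\label{eq:bound2}
N_\eps+\sup_t\W^\eps(u_\eps(t),v_\eps(t))
+\int_0^T\|\nabla\dot v_\eps\|_{L^2}^2\le c .
\end{equation}
We extract a subsequence with $v_\eps\wto v$ in $H^1(0,T;H^1_\sharp)$, so that
$v_\eps(t)\wto v(t)$ in $H^1$ for all $t$. The relation $\det F_\eps=1$ gives
$|\operatorname{div}v_\eps|\le c\eps|\nabla v_\eps|^2$, whence
$\operatorname{div}v=0$.

\subsection{Lower limits}
Weak $L^2$ limits are unchanged under multiplication by uniformly bounded factors
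that tend to the identity in measure. This applies to $F_\eps^{-1}$, both at
fixed times and in space-time. In particular,
$\nabla\dot v_\eps F_\eps^{-1}\wto\nabla\dot v$, and
\begin{equation}\label{eq:liminf1}
\int_0^t\Psi^0(v,\dot v)\le\liminf_{\eps\to0}\int_0^t\Psi^\eps(v_\eps,\dot v_\eps).
\end{equation}
Now fix $t$, drop it from the notation, and take any further subsequence with
$u_\eps\wto u$ in $H^1$. Then
$A_\eps:=\nabla(u_\eps-v_\eps)F_\eps^{-1}\wto A:=\nabla(u-v)$ in $L^2$. Define
\[
\Omega_\eps=\{|A_\eps|+|\nabla v_\eps|\le\eps^{-2/3}\},\qquad
\text{so that}\quad|\Omega\setminus\Omega_\eps|\le c\eps^{4/3}.
\]
The expansions in (L1) and (L2) hold uniformly on $\Omega_\eps$, and both
densities are nonnegative. Since $1_{\Omega_\eps}\to1$ in measure, we get
\begin{equation}\label{eq:liminf2}
\liminf_{\eps\to0}\W^\eps(u_\eps,v_\eps)\ge\liminf_{\eps\to0}
\int_{\Omega_\eps}\Big(|A_\eps|^2_{\C_\el}+|\nabla v_\eps|^2_{\C_\vi}\Big)
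\ge\W^0(u,v).
\end{equation}

\subsection{Convergence of solutions}
Let \eqref{eq:steps} hold at $t$, and let $\varphi$ be as there. The fields
$B_\eps=\nabla\varphi F_\eps^{-1}$ are uniformly bounded and converge to
$\nabla\varphi$ in $L^2$. By \eqref{eq:identity}, inequality \eqref{eq:steps}
reads
\[
\langle\ell^0,\varphi\rangle\le\frac1{\eps^2}\int_\Omega
\Big(W_\el(I+\eps A_\eps+\eps B_\eps)-W_\el(I+\eps A_\eps)\Big).
\]
The contribution of $\Omega_\eps$ is
\[
\int_{\Omega_\eps}\Big(\C_\el A_\eps:B_\eps+|B_\eps|^2_{\C_\el}\Big)+o(1)
\ \to\ \int_\Omega\Big(|A+\nabla\varphi|^2_{\C_\el}-|A|^2_{\C_\el}\Big).
\]
A separately convex function with the growth (E1) satisfies
\cite[Prop.~2.32]{Dac}
\[
|W_\el(P+H)-W_\el(P)|\le c|H|(1+|P|^{p_\el-1})\le c|H|(1+W_\el(P))
\quad\text{for }|H|\le1.
\]
By \eqref{eq:bound2}, the contribution of $\Omega\setminus\Omega_\eps$ is
therefore bounded by
\[
\frac{c\|\nabla\varphi\|_{L^\infty}}{\eps}
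\Big(|\Omega\setminus\Omega_\eps|+\eps^2\W^\eps(u_\eps,v_\eps)\Big)=O(\eps^{1/3}).
\]
Hence, $\E^0(t,u,v)\le\E^0(t,u+\varphi,v)$, and by density $u$ minimizes
$\E^0(t,\cdot,v)$ on $H^1_{\Gamma_D}$.

Assumption (L1) implies $|H|^2_{\C_\el}\ge|H+H^\top|^2/c$, so this minimizer is
unique by Korn's inequality. Thus, $u_\eps(t)\wto u(t)$ for every $t>0$ with no
further extraction, and at $t=0$ this holds by assumption. Dominated convergence
gives $\int_0^t\langle\dot\ell^0,u_\eps\rangle\to\int_0^t\langle\dot\ell^0,u\rangle$.
Together with \eqref{eq:liminf1} and \eqref{eq:liminf2}, this lets us pass to
the limit in \eqref{eq:eneps}. \qed

\section{Uniform partitions: Proof of Proposition \ref{prop:no}}\label{sec:no}

\subsection{The data}
Fix $M\ge3$ such that $\nu:=(2M-1)/(M+1)>2/\kappa$. For $\kappa=2$, one can take
$M=3$. Let $\Omega\subset\R^3$ be the centered ball of unit volume, with
$\eta_1,\eta_2$ such that $\Omega\in\mathcal J$. Choose
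\[
\Gamma_D=\partial\Omega,\quad T=\tfrac14,\quad \ell=0,\quad
W_\el(A)=|A|^{p_\el},\quad \psi(A)=\tfrac14|A|^2,\quad z^0=(\id,\id).
\]
Let $R(a,b)$ be the rotation by $a$ about the first axis, followed by the
rotation by $b$ about the second. For $(a,b)$ and $(a+\alpha,b+\beta)$ in
$[0,1]^2$, one computes
\begin{equation}\label{eq:metric}
\tfrac14|R(a+\alpha,b+\beta)-R(a,b)|^2
=\tfrac12(3-\cos\alpha-\cos\beta-\cos\alpha\cos\beta).
\end{equation}
This is at least $(\alpha^2+\beta^2)/c$ and equals
$\frac12(\alpha^2+\beta^2)+O(\alpha^4+\beta^4)$.

Let $Z\subset[0,1]^2$ be the compact set formed by the segment $\{b=0\}$ and by
the \emph{rows} $\{(a,b):a\in\frac{b^2}{M+1}\mathbb Z\}$ at the heights $b=1/k$,
$k\in\mathbb N$. Define
\[
W_\vi(R(a,b))=-a-Mb\ \text{ for }(a,b)\in Z,\qquad W_\vi=\infty\ \text{ elsewhere}.
\]
This density is polyconvex. Indeed, suppose that the minors of $A$ are a convex
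combination of those of rotations $R_j$. Then $\det A=1$, so
$|A|^2\ge3=|R_j|^2$, and strict convexity of the norm forces $R_j=A$. Hence,
$W_\vi$ agrees with its convex envelope in the space of minors, which is lower
semicontinuous by compactness of $Z$.

By (F4), states of finite energy have $w(X)=R(a,b)X$ with constant $(a,b)\in Z$.
Their elastic energy is $\int_\Omega|\nabla y|^{p_\el}$, which is minimized by
$y=\id$ regardless of $(a,b)$. Problem \eqref{eq:inc} thus reduces to a problem
on $Z$.

\subsection{The discrete motion}
Consider a step of small size $\tau$ from $(a,b)$ to $(a',b')$. Comparison with
$(a,b)$ and \eqref{eq:metric} show that it has length $O(\tau)$. Completing the
square, we see that $(a',b')$ minimizes the squared distance from
$(a+\tau,b+M\tau)$ on $Z$, up to an error $O(\tau^4)$.

Suppose that $a\le3/4$ and $b^2<(2M+1)\tau$, as is the case initially. We claim
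that the bound on the height persists and that
\[
\text{either (i)}\ \ b'\ge b+\tau/4,\qquad\text{or (ii)}\ \ b'=b\ \text{ and }\
\nu\tau\le a'-a\le2\tau .
\]
At heights $b+O(\tau)$, consecutive rows are $b^2+o(\tau)$ apart, and consecutive
points of a row are at most $2\tau$ apart. Comparison with $(a,b)$ gives
$|b'-b-M\tau|<(M+\frac12)\tau$, since $M^2+1<(M+\frac12)^2$.

If $b^2\le(2M-1)\tau$, some row has height within $(M-\frac12+o(1))\tau$ of
$b+M\tau$, and it contains a point with abscissa within $\tau$ of $a+\tau$. As
$(M-\frac12)^2+1<(M-\frac14)^2$, we obtain (i).

Otherwise, the neighboring rows are more than $\tau$ away, so that either (i)
holds or $b'=b$. In the latter case, the spacing $b^2/(M+1)$ lies between
$\nu\tau>\tau$ and $\frac{2M+1}{M+1}\tau<2\tau$. The step then advances by
exactly one point, which is (ii).

Finally, in case (i) the gap below the new row is at most
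$b'-b<(2M+\frac12)\tau$. Hence, $(b')^2<(2M+1)\tau$, and the claim is proved.

\subsection{Conclusion}
Since $b=O(\sqrt\tau)$, only $O(\tau^{-1/2})$ steps are of type (i). Their total
duration and length are $O(\sqrt\tau)$. In particular, $a\le2T+o(1)<3/4$
throughout, and every limit has the form $w(t,X)=R(a(t),0)X$ with $a(0)=0$ and
$\nu\le\dot a\le2$. Its energy drops by at most $a(T)$. On the other hand, by
Subsection \ref{sec:diss},
\[
\kappa\,\delta(T)\ge\kappa\int_0^T\Psi(w,\dot w)=\frac\kappa2\int_0^T\dot a^2
\ge\frac{\kappa\nu}2\,a(T)>a(T).
\]
This contradicts \eqref{eq:en}. \qed

\medskip
The step of \cite[Sec.~6.3]{CKS} that fails here is the lower bound for the
second dissipation term. The variational interpolant does converge to $w$, but
its difference quotients need not converge to $\dot w$.

\end{document}
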